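\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{proc}{Procedure}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\Sim}{\mathrm{Sim}}
\newcommand{\EQ}{E_Q}
\newcommand{\bPhi}{\bar\Phi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A square-root law for selection bias in testing correlated families of hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
When $R$ out of $m$ independent families of hypotheses are selected
by a simple rule, testing each of them at level $Rq/m$ controls the
average error-rate over the selected families. For dependent families
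the general remedy is to divide this level by about $\log m$. We
determine the order of the divisor that is really needed when the
statistics are jointly normal, with arbitrary correlations, and each
family is tested by the max-$T$ procedure. At a fixed $q$, with $M$
hypotheses in all, it is $\sqrt{\log M}$. A divisor of this order
protects all selection rules at once, and it is necessary even when
all correlations are nonnegative. The proof rests on a Simes
inequality for log-convex functions of a normal vector, which extends
the Eldan--Lee--Lehec improvement of Markov's inequality from one
such function to any number of them.
\end{abstract}

\section{Introduction}
Large studies are often analysed one family of hypotheses at a time.
In a voxelwise genome-wide association study each genetic marker
carries a family of hypotheses, one for each location in the brain
(Stein et al., 2010). In a study of gene expression each gene carries
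a family, one hypothesis for each nearby variant. The investigator
picks the promising families and reports discoveries inside them.
The statistics in a family are strongly correlated, so it is
customary to compare them with a quantile of their maximum rather
than with the Bonferroni cutoff. This is the max-$T$ procedure. The
resampling methods of Westfall and Young (1993) estimate its cutoff,
and random field theory approximates it. The families are also
correlated with each other, usually in an unknown way.

Let $\mathcal{C}_i$ measure the errors made in family $i$,
$i=1,\ldots,m$, and let $\mathcal{S}$ be the set of selected families.
Benjamini and Bogomolov (2011) proposed to control
\begin{align}\label{mainmeas}
E(\mathcal{C}_{\mathcal{S}})=E\Bigg(\frac{\sum_{i\in\mathcal{S}}\mathcal{C}_i}{\max(|\mathcal{S}|,1)}\Bigg)
\end{align}
by testing each selected family at level $Rq/m$, where
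$R=|\mathcal{S}|$. For independent families, and for the selection
rules they call simple, they proved that any valid procedure may be
used inside the families. Under positive regression dependence (PRDS)
and concordant selection they proved control for two procedures, that
of Bonferroni and that of Benjamini and Hochberg (1995), BH
hereafter. Neither theorem covers the max-$T$ procedure in correlated
families, although this is one of the analyses they suggest for the
voxelwise study.

Following Benjamini and Yekutieli (2001, 2005), one can always divide
the level by $H_m=\sum_{j=1}^m1/j\approx\log m$. If nothing is known
about the testing procedure, a divisor of this order is needed even
under positive dependence.

\begin{ex}\label{ex1}
Let $m=2^k$ and let all the hypotheses be null. For each
$g=1,\ldots,k$ divide the families into $2^g$ equal blocks, and give
each block its own independent uniform variable. Family $i$ consists
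of the p-values $P_{i1},\ldots,P_{ik}$ of the blocks containing it.
At level $t$, reject its $g$th hypothesis if $q2^{-g}\leq t$ and
$P_{ig}\leq q2^{-g-1}$. Summing a geometric series shows that this
controls the family-wise error rate (FWER) at level $t$.

If some block at scale $g$ has a p-value below $q2^{-g-1}$, select
its $R=m2^{-g}$ families. At level $Rq/m$ all of them contain a false
rejection. Each scale offers an independent chance of about $q/2$, so
$E(\mathcal{C}_{\mathcal{S}})\geq1-e^{-kq/2}$.
\end{ex}

The procedure in this example relies on a different statistic at
every scale. The question is how far the max-$T$ procedure, which
applies a single cutoff to all the statistics in a family, can be
made to behave in the same way.

Our main result answers this question for normal statistics. For $m$
families of at most $n$ hypotheses, the number of scales that can be
exploited is governed by
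\begin{align}\label{K}
K(m,n)=\sqrt{\log m\cdot\log\Big(e+\frac{\log n}{\log m}\Big)}.
\end{align}
This is of order $\sqrt{\log m}$ whenever $n$ is at most a fixed
power of $m$. Theorem \ref{upper} gives an adjustment based on $K$
that is valid for every correlation matrix and every selection rule.
Theorem \ref{lower} shows that for large families it has the right
order in $m$, $n$ and $q$ together. The underlying inequalities apply
to general convex statistics, and are given in Section \ref{hyptest}.

\section{Selection adjusted testing of correlated families}\label{adjust}
We observe $\hat\theta_{ij}=\theta_{ij}+Z_{ij}$, where
$i=1,\ldots,m$, $j=1,\ldots,n_i$, $m\geq2$ and $n_i\leq n$. The errors
$Z_{ij}$ are jointly normal with mean 0 and variance 1. Their
correlation matrix is arbitrary and may be singular. The correlations
inside each family are known, while those between families need not
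be. The null hypotheses are either $\theta_{ij}\leq0$ (one-sided) or
$\theta_{ij}=0$ (two-sided), and $\mathcal{C}_i$ is the indicator of
at least one type I error in family $i$. The letters $c$ and $C$
denote positive universal constants, whose values may change from
line to line.

\begin{defn}(Max-$T$ procedure) At level $t$, the one-sided max-$T$
procedure rejects those hypotheses in family $i$ for which
$\hat\theta_{ij}$ is at least the upper $t$-quantile of
$\max_jZ_{ij}$. The two-sided procedure uses $|\hat\theta_{ij}|$ and
$\max_j|Z_{ij}|$.
\end{defn}

Call this maximum of errors $T_i$, and let $U_i$ be its exact p-value,
that is, the survival function of $T_i$ evaluated at $T_i$. Then
$U_i$ is uniform, and
\begin{align}\label{pivot}
\text{an error in family $i$ at level $t$ implies } U_i\leq t.
\end{align}
Our upper bound uses nothing else about the procedure. It therefore
also covers the corresponding simultaneous confidence intervals, and
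Tukey's pairwise comparisons with known variance. It covers the
step-down max-$T$ procedure as well, for which (\ref{pivot}) holds
with the maximum taken over the true nulls (Romano and Wolf, 2005).

\begin{proc}[Selection-Adjusted Procedure with divisor $\Gamma\geq1$]\label{mainproc} $\,$
\smallskip

\noindent 1. Choose a set $\mathcal{S}$ of families, using the data in
any way, and put $R=|\mathcal{S}|$.\\
2. Test every chosen family by the max-$T$ procedure at level
\begin{align*}\frac{Rq}{m\Gamma}.\end{align*}
\end{proc}

\begin{thm}\label{upper}
There is a universal constant $C$ with the following property. Let
$0<q<1$ and
\begin{align*}
\Gamma=\min\big\{H_m,\;C\log(e/q)\,K(m/q,n)\big\}.
\end{align*}
Then for all means and all correlation matrices Procedure
\ref{mainproc} satisfies $E(\max_S\mathcal{C}_S)\leq q$, where the
maximum is over all sets $S$ of families, each set being tested at
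its own level $|S|q/(m\Gamma)$. In particular,
$E(\mathcal{C}_{\mathcal{S}})\leq q$ for every selection rule.
\end{thm}

The proof passes through the combination of Simes (1986),
\begin{align*}
\Sim(p)=\min_{1\leq j\leq m}\frac{m\,p_{(j)}}{j},
\end{align*}
where $p_{(1)}\leq\ldots\leq p_{(m)}$ are the ordered coordinates of
$p$. The main work is to bound the probability that $\Sim(U)$ is
small, which is done in Theorem \ref{simes} below. The reduction to
that bound is the linking argument of Su (2018).

\begin{proof}[Proof of Theorem \ref{upper}]
Put $q'=q/\Gamma$. By (\ref{pivot}), an error in a family $i\in S$
implies $|S|\geq\lceil mU_i/q'\rceil$. Hence
$\max_S\mathcal{C}_S\leq\sum_i\mathbf{I}_{\{U_i\leq q'\}}/\lceil mU_i/q'\rceil$.
The right side has expectation $q'H_m$, which settles the case
$\Gamma=H_m$.

Now let $\Gamma<H_m$. If $j\geq1$ of the families in $S$ contain an
error, then $U_{(j)}\leq|S|q'/m$, so $j/|S|\leq q'/\Sim(U)$. Therefore
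\begin{align}\label{link}
E\big(\max_S\mathcal{C}_S\big)\leq\int_0^1\Pr\big(\Sim(U)\leq q'/x\big)\,dx.
\end{align}
The function $K$ increases in its first argument, and
$m/q'\leq(m/q)^2$, so $K(m/q',n)\leq\sqrt2K(m/q,n)$. Let $C_1\geq2$ be
the constant of Theorem \ref{simes}. The integrand in (\ref{link}) is
at most $\min(1,u/x)$, where $u=\sqrt2C_1K(m/q,n)q'$. Taking $C=6C_1$
gives $u\leq q/(4s)$, where $s=\log(e/q)\geq1$. The integral is then at
most
\begin{align*}
u\log\frac eu\leq\frac{q}{4s}\big(s+\log(4s)\big)\leq q.
\end{align*}
\end{proof}

We next show that this divisor cannot be reduced by more than a
constant factor.

\begin{thm}\label{lower}
Let $n\geq\sqrt m$ and $e^{-\sqrt{\log m}}\leq q\leq1/2$, and consider
either one-sided or two-sided tests. Suppose that Procedure
\ref{mainproc} satisfies $E(\mathcal{C}_{\mathcal{S}})\leq q$ for every
selection rule, whenever the $m$ families have at most $n$ hypotheses
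each, all means are 0 and all correlations are nonnegative. Then
\begin{align}\label{order}
\Gamma\geq c\min\big\{\log m,\;\log(e/q)\,K(m,n)\big\}.
\end{align}
\end{thm}

Appendix C contains the proof. In this range of $q$ we have
$K(m/q,n)\leq CK(m,n)$, so the minimum in (\ref{order}) is the exact
order of the smallest valid divisor.

\begin{rem}
Fix $q\leq1/2$, and let $M$ be the total number of hypotheses. However
they are divided into families, $K(m,n)^2\leq\log m+\log n\leq2\log M$,
where $n$ is the size of the largest family. The choice
$m=n=\lfloor\sqrt M\rfloor$ attains this order. Thus the worst-case
divisor is of order $\sqrt{\log M}$. The classical order $\log m$ is
needed only when $\log\log n$ is at least of order $\log m$.
\end{rem}

\section{Selection via testing of convex statistics}\label{hyptest}
Families are often selected by applying the BH procedure to the
p-values of their global null hypotheses. At level $\alpha$ some
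family is selected if and only if the Simes combination of these
p-values is at most $\alpha$. We now bound the null probability of
this event.

Any centered normal vector is a linear image of a standard normal
vector $G$ in $\mathbb{R}^d$, so we regard all statistics as functions
of the same $G$. A maximum of errors is then convex and Lipschitz.
So is any norm of the errors in a family, such as the square root of
a chi-square statistic, or the largest singular value of a matrix of
errors.

\begin{thm}\label{simes}
Let $T_1,\ldots,T_m$ be convex Lipschitz functions on $\mathbb{R}^d$
such that each $T_i(G)$ has a continuous distribution. Let $U_i$ be
the exact p-value of $T_i(G)$, and let $0<\alpha\leq1$.
\begin{enumerate}
\item[(1)] If each $T_i(G)$ is a maximum of at most $n$ standard normal
variables, linear in $G$, or of their absolute values, then
\begin{align*}
\Pr\big(\Sim(U)\leq\alpha\big)\leq C\alpha\,K(m/\alpha,n).
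\end{align*}
\item[(2)] If the Lipschitz constant of each $T_i$ is at most $\varrho$
times the interquartile range of $T_i(G)$, then
\begin{align*}
\Pr\big(\Sim(U)\leq\alpha\big)\leq C\alpha\sqrt{\log(m/\alpha)\log(e+\varrho)}.
\end{align*}
\item[(3)] If $m$ exceeds a universal constant, $n\geq\sqrt m$ and
$e^{-2\sqrt{\log m}}\leq\alpha\leq1/2$, then there are maxima as in
(1), formed from nonnegatively correlated variables, for which
\begin{align*}
\Pr\big(\Sim(U)\leq\alpha\big)\geq1-\exp\big(-c\alpha\min\{\log m,K(m,n)\}\big).
\end{align*}
\end{enumerate}
\end{thm}

Parts (1) and (2) are proved in Appendix B, and part (3) in Appendix C.

\begin{rem}
By part (1) and the argument leading to (\ref{link}), the BH procedure
at level $q$, applied to max-$T$ p-values, has false discovery rate at
most $Cq\log(e/q)K(m/q,n)$ over the families. Conversely, when all the
hypotheses are null, each family that it selects contains a false
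rejection at level $Rq/m$. By part (3), the average FWER with
$\Gamma=1$ can therefore tend to 1. This selection rule is simple and
concordant, and the one-sided p-values in part (3) are PRDS. So the
PRDS theorem of Benjamini and Bogomolov does not extend from the
Bonferroni procedure to the max-$T$ procedure.
\end{rem}

\subsection{A bound free of the number of families}
A likelihood ratio for a normal shift is the exponential of an affine
function, so any mixture of such ratios is log-convex. This includes
every Bayes factor against a point null for the means in a family.
For a log-convex $F$ with $EF(G)\leq1$, Markov's inequality can be
improved to
\begin{align}\label{EL}
\Pr\big(F(G)\geq t\big)\leq\frac{C}{t\sqrt{\log t}},\qquad t>1.
\end{align}
This was proved by Eldan and Lee (2018) up to an iterated logarithm,
and by Lehec (2016), in their solution of the Gaussian case of
Talagrand's convolution conjecture. Up to a constant, (\ref{EL}) turns
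$F$ into a p-value. We show that such p-values satisfy the Simes
inequality up to a constant, whatever their number and their
dependence.

\begin{thm}\label{free}
Let $F_1,\ldots,F_m:\mathbb{R}^d\to(0,\infty)$ be log-convex, with
$m\geq1$ and $EF_i(G)\leq1$. Put $p_i=1/\big(F_i(G)\sqrt{\log F_i(G)}\big)$
if $F_i(G)\geq e$, and $p_i=1$ otherwise. Then for all $\alpha>0$
\begin{align*}
\Pr\big(\Sim(p)\leq\alpha\big)\leq C\alpha.
\end{align*}
\end{thm}

The case $m=1$ is (\ref{EL}). The reciprocal of an exact p-value need
not be log-convex, so we prove a version that allows a measured amount
of concavity. Recall Alexandrov's theorem: a convex function has a
second-order Taylor expansion at almost every point. Second
derivatives below are understood in this sense.

\begin{defn}\label{regular}(Regular score) A Lipschitz function
$h:\mathbb{R}^d\to[2,\infty)$ is a regular score with defect at most
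$D$ if $e^{h/16}$ is convex, $Ee^{h(G)}\leq e^3$, and there is a
measurable $\varepsilon:\mathbb{R}^d\to[0,1/16]$ such that
\begin{align*}
\nabla^2h\succeq-\varepsilon\,\nabla h\nabla h^{T}\ \text{ almost everywhere},
\qquad E\big(e^{h(G)}h(G)\varepsilon(G)\big)\leq D.
\end{align*}
\end{defn}

\begin{prop}\label{master}
If $h_1,\ldots,h_m$ are regular scores with defect at most $D$, and
$p_i=e^{-h_i(G)}/\sqrt{h_i(G)}$, then for all $\alpha>0$
\begin{align*}
\Pr\big(\Sim(p)\leq\alpha\big)\leq C\alpha\sqrt{1+D}.
\end{align*}
\end{prop}

The proof, in Appendix A, uses the following idea. A sample $X$ from
the normal law tilted by $e^{h_i}$ can be written as $B+V$, where $B$
is standard normal. A small further step in the direction $V$ raises
$h_i$ quickly but changes the law of $X$ slowly. Along the same step,
a nonnegative convex function cannot decrease at a rate greater than
its value at $B$. This controls all the other families, whatever
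their correlations with family $i$. As a result, $h_i$ is seldom close
to the scale at which the Simes boundary is first crossed.

\begin{proof}[Proof of Theorem \ref{free}]
The convex function $h_i=\max(2,\log F_i)$ satisfies
$Ee^{h_i}\leq1+e^2\leq e^3$, and $p_i\geq e^{-h_i}/\sqrt{h_i}$. It is
the increasing limit of maxima of finitely many affine functions, one
of which is the constant 2. These maxima are regular scores with
defect 0. If $\Sim(p)\leq\alpha$, then their Simes combination is
eventually below $2\alpha$. Apply Proposition \ref{master} at level
$2\alpha$ and pass to the limit.
\end{proof}

\section{Voxelwise association studies}\label{application}
Take one family for each marker in the study of Stein et al. (2010).
Then $m=448{,}293$ and $n=31{,}622$, and both this design and the level
$q=0.05$ lie in the range of Theorem \ref{lower}. For studies of this
shape, and within the normal model, our results say two things.
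Positive correlation between the markers does not by itself justify
the max-$T$ procedure at level $Rq/m$. On the other hand, as such
studies grow, no pattern of correlation and no way of choosing the
markers can cost more than a factor of order $\sqrt{\log m}$.

Here $H_m\approx13.6$ and $K(m,n)\approx4.0$, but the second number is
not a recommended divisor. Theorem \ref{upper} also contains the factor
$\log(e/q)$ and a constant that we have not tried to make small. At
this size it does not give a numerical gain over $H_m$.

\section{Discussion}
Ramdas et al. (2019) and Bogomolov (2023) obtain control under
positive dependence for family p-values built by the Simes method and
related methods. The max-$T$ p-value is not of this kind, because its
calibration depends on the joint law inside the family. Wang and
Ramdas (2022) obtain control under any dependence by using
reciprocals of e-values, such as $1/F_i$. Theorem \ref{free} shows that
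for normal data the gain of order $\sqrt{\log F_i}$, known for a single
Bayes factor, survives the multiplicity.

The closest work treats families of size one. Dobriban (2026) and Lei
(2026) show that the BH procedure can exceed its level for correlated
normal statistics. Wei (2026) proves that the Simes test of two-sided
normal p-values has size at most $e\alpha$ for every correlation
matrix. From Wei's proof we take the idea of replacing exceedance
counts by convex functions and considering their first crossing. That
proof then conditions on a single normal coordinate, and part (3) of
Theorem \ref{simes} shows that its conclusion fails for maxima. We use
instead the drift of F\"ollmer (1985), perturbed as in Eldan and Lee
(2018) and Lehec (2016). The new steps are the use of the undrifted
endpoint to control the other families, and a second-order estimate
that tolerates departures from log-convexity. Ehrhard's inequality,
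which limits these departures, was applied to (\ref{EL}) by Gozlan et
al. (2017).

Several questions remain. Our results give orders of magnitude, and
usable constants would require further work. The upper bounds hold
for all family sizes, but we prove sharpness only for $n\geq\sqrt m$.
Estimated variances and finite permutation distributions are outside
our model. Finally, we do not settle whether the two-sided Simes
inequality for $n=1$ holds with constant one; see Zhang (2026) for
partial results.

\section{Appendix}
\subsection{Appendix A}
\begin{center}\textit{Proof of Proposition \ref{master}}\end{center}
We may assume $\alpha\leq1$.

\subsubsection{Reduction to one family}
Let $\beta(s)=(2e^{-s/2}-e^{-s})_+$. This function is unimodal, takes
values in $[0,1]$, vanishes for $s\leq-\log4$, and has integral 4. Hence
$\sum_{k\in\mathbb{Z}}\beta(s-k)\leq5$. For integers $k\geq2$ define
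\begin{align*}
M_k=\frac{4\alpha\sqrt k}{m}\sum_{i=1}^me^{h_i}\beta(h_i-k)
=\frac{4\alpha\sqrt k}{m}\sum_{i=1}^m\big(2e^{(h_i+k)/2}-e^k\big)_+.
\end{align*}
These are nonnegative convex functions, and
\begin{align}\label{sumM}
E\sum_{k\geq2}M_k(G)/\sqrt k\leq20e^3.
\end{align}

Suppose that $p_{(j)}\leq j\alpha/m$, and let $k$ be the integer part of
the $j$th largest score. Then $e^k\sqrt k\geq1/(4p_{(j)})$, and at least
$j$ summands in $M_k$ are at least $e^k$. Thus $M_k\geq1$. It suffices
to bound $\Pr(\max_{k\leq k_*}M_k\geq1)$ uniformly in the integer
$k_*\geq2$. All sums over $k$ below run from 2 to $k_*$.

Put $\Theta_1=0$ and $\Theta_k=\min(1,\max_{2\leq j\leq k}M_j)$. These
functions are Lipschitz, since the scores are Lipschitz and are
bounded where $\Theta_k<1$. If $\Theta_k>\Theta_{k-1}$, then
$\Theta_k\leq M_k$. Also, $\beta(h_i-k)>0$ implies $k\leq2h_i$. Therefore
\begin{align}
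\Pr(\Theta_{k_*}=1)\leq E\Theta_{k_*}^2
&\leq2E\sum_kM_k(\Theta_k-\Theta_{k-1})\notag\\
&\leq\frac{8\sqrt2\,\alpha}{m}\sum_{i=1}^mE\big(e^{h_i}\sqrt{h_i}\,\omega_i\big),\label{reduce}
\end{align}
where
\begin{align*}
\omega_i=\sum_k(\Theta_k-\Theta_{k-1})\beta(h_i-k)\in[0,1].
\end{align*}
Fix $i$ and omit it from the notation. We will show that
$E(e^h\sqrt h\,\omega)\leq C\sqrt{1+D}$.

\subsubsection{The coupling}
Let $f=e^h/Ee^{h(G)}$, so that $h-3\leq\log f\leq h$. Let
$(X_t)_{0\leq t\leq1}$ be a standard Brownian motion in $\mathbb{R}^d$,
and let $Q$ be the probability measure with density $f(X_1)$. Define
$f_t(x)=Ef(x+\sqrt{1-t}\,G)$ and $v_t=\nabla\log f_t(X_t)$ for $t<1$.
The drift $v_t$ is bounded by the Lipschitz constant of $h$. Write
\begin{align*}
X=X_1,\qquad V=\int_0^1v_t\,dt,\qquad J=\int_0^1|v_t|^2dt,\qquad
Y=\int_0^1\ip{v_t}{dX_t}.
\end{align*}
It\^o's formula gives
\begin{align}\label{ito}
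\log f(X)=Y-J/2.
\end{align}
By Girsanov's theorem, $B_t=X_t-\int_0^tv_s\,ds$ is a Brownian motion
under $Q$. So under $Q$ the vector $B=X-V$ is standard normal, while
$X$ has density $f$ with respect to the standard normal law. The
variables $V$ and $J$ are bounded, and $Y$ has all exponential moments.

For real $\delta$, Girsanov's theorem also shows that
$B_t+(1+\delta)\int_0^tv_s\,ds$ is a Brownian motion under the measure
whose density with respect to $Q$ is
\begin{align*}
\exp\big(-(1+\delta)(Y-J)-(1+\delta)^2J/2\big)=f(X)^{-1}e^{-\delta Y-\delta^2J/2}.
\end{align*}
Consequently, for every measurable $u\geq0$,
\begin{align}\label{girsanov}
\EQ\left(\frac{u(X+\delta V)}{f(X)}\,e^{-\delta Y-\delta^2J/2}\right)=Eu(G).
\end{align}
From now on, functions without an argument are evaluated at $X$.

Take $u=1$ and $\delta=-1/2$ in (\ref{girsanov}). By (\ref{ito}) we get
$\EQ e^{(J-4h)/8}\leq1$. So $\Delta=(J-4h)_+$ satisfies
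\begin{align}\label{JY}
\EQ\Delta^2\leq C,\qquad J\leq4h+\Delta,\qquad h-3\leq Y\leq3h+\Delta.
\end{align}

\subsubsection{A second-order estimate}
Put $\xi=\ip{\nabla h(X)}{V}$, a bounded random variable. We claim that
\begin{align}\label{score}
\EQ\frac{|\xi-Y|}{\sqrt h}+\EQ\frac{|\xi|}{h}\leq C\sqrt{1+D}.
\end{align}
Take $u=f/h$ in (\ref{girsanov}). Since $h\geq2$, this is an increasing
convex function of $e^{h/16}$, so it is convex. Almost everywhere,
\begin{align*}
\nabla^2\log u=(1-1/h)\nabla^2h+h^{-2}\nabla h\nabla h^T
\succeq-\varepsilon\nabla h\nabla h^T.
\end{align*}
With $\tilde\xi=(1-1/h)\xi$ we therefore have, almost surely,
\begin{align*}
\frac{u(X+\delta V)}{f(X)}=\frac{1+\delta\tilde\xi+r_\delta}{h},\qquad
r_\delta\geq0,\qquad
\lim_{\delta\to0}\frac{2r_\delta}{\delta^2}\geq\tilde\xi^2-\varepsilon\xi^2.
\end{align*}
Add (\ref{girsanov}) at $\delta$ and at $-\delta$, subtract twice its
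value at 0, divide by $\delta^2$, and let $\delta\to0$. Use Fatou's lemma
for the terms containing $r_{\pm\delta}$, and dominated convergence for
the others. The result is
\begin{align*}
\EQ\frac{Y^2-J-2\tilde\xi Y+\tilde\xi^2-\varepsilon\xi^2}{h}\leq0.
\end{align*}
With $\zeta=\tilde\xi-Y$, this says that
$\EQ(\zeta^2/h)\leq\EQ(J/h)+\EQ(\varepsilon\xi^2/h)$. Now
$\xi^2\leq4\tilde\xi^2\leq8\zeta^2+8Y^2$ and $8\varepsilon\leq1/2$. Hence,
by (\ref{JY}),
\begin{align*}
\EQ\frac{\zeta^2}{h}\leq2\EQ\frac Jh+16\EQ\frac{\varepsilon Y^2}{h}
\leq C\big(1+\EQ(\varepsilon h)\big)\leq C(1+D).
\end{align*}
Since $|\xi|\leq2|\zeta|+2|Y|$ and $\xi-Y=\zeta+\xi/h$, claim
(\ref{score}) follows from (\ref{JY}) and the Cauchy--Schwarz inequality.

\subsubsection{The first crossing}
Let $b(s)=\int_{-\infty}^s\beta(t)\,dt$, and define
\begin{align*}
g=\frac{g_0}{\sqrt h},\qquad
g_0=\sum_k(\Theta_k-\Theta_{k-1})\,b(h-k)=\sum_kc_k\Theta_k.
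\end{align*}
Here $c_k=b(h-k)-b(h-k-1)$ for $k<k_*$, and $c_{k_*}=b(h-k_*)$. The
coefficients $c_k$ are nonnegative, their sum is at most 4, and $c_k=0$
unless $k\leq2h$. In particular $0\leq g_0\leq4$, and $g$ is bounded and
Lipschitz. Take $u=gf$ in (\ref{girsanov}) and differentiate at
$\delta=0$, which is justified by dominated convergence. We obtain
\begin{align}\label{parts}
\EQ\ip{\nabla g}{V}=-\EQ\big(g\,(\xi-Y)\big)\leq4\EQ\frac{|\xi-Y|}{\sqrt h}.
\end{align}
On the other hand, almost surely
\begin{align}\label{grad}
\ip{\nabla g}{V}=\frac{\omega\xi}{\sqrt h}-\frac{g_0\xi}{2h^{3/2}}
+\sum_k\frac{c_k}{\sqrt h}\ip{\nabla\Theta_k}{V}.
\end{align}

Where $\Theta_k=1$, its gradient vanishes whenever it exists. Where
$\Theta_k<1$, it agrees locally with the nonnegative convex function
$\max_{j\leq k}M_j$. Since $V=X-B$, in both cases
\begin{align*}
\ip{\nabla\Theta_k(X)}{V}\geq-\max_{j\leq k}M_j(B)
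\geq-\sqrt k\sum_{j\geq2}\frac{M_j(B)}{\sqrt j}.
\end{align*}
As $B$ is standard normal under $Q$, inequality (\ref{sumM}) shows that
the last sum in (\ref{grad}) has expectation at least $-C$. Combining
(\ref{score}), (\ref{parts}) and (\ref{grad}) gives
$\EQ(\omega\xi/\sqrt h)\leq C\sqrt{1+D}$.

Finally, $h\leq Y+3\leq\xi+|\xi-Y|+3$ and $0\leq\omega\leq1$. Using
(\ref{score}) once more,
\begin{align*}
E\big(e^{h(G)}\sqrt{h(G)}\,\omega(G)\big)\leq e^3\EQ(\omega\sqrt h)\leq C\sqrt{1+D}.
\end{align*}
Substitution in (\ref{reduce}) completes the proof.\qed

\subsection{Appendix B}
\begin{center}\textit{Proof of parts (1) and (2) of Theorem \ref{simes}}\end{center}
Let $\phi$ and $\bPhi=1-\Phi$ be the standard normal density and
survival function, and let $\lambda=\phi/\bPhi$. We use the standard
facts that $0<\lambda'<1$, and that $x\leq\lambda(x)\leq1+x$ for $x\geq0$.

Put $L=3+\log(m/\alpha)$. Let $\Lambda=\log(e+(\log n)/L)$ in case (1),
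and $\Lambda=\log(e+\varrho)$ in case (2). It suffices to prove the bound
$C\alpha\sqrt{L\Lambda}$. For uniform p-values with any dependence,
$\Pr(\Sim(U)\leq\alpha)\leq\alpha H_m$ (Hommel, 1983). Since $H_m\leq L$,
we may assume $\Lambda\leq L$.

We will build a regular score from each statistic. Fix one statistic
$T$, scaled to have Lipschitz constant 1.

\subsubsection{The hazard rate of a convex statistic}
Ehrhard's (1983) inequality states that for convex sets $A_1,A_2$ and
$0<t<1$,
\begin{align*}
\Phi^{-1}\big(\Pr(G\in tA_1+(1-t)A_2)\big)\geq
t\,\Phi^{-1}\big(\Pr(G\in A_1)\big)+(1-t)\,\Phi^{-1}\big(\Pr(G\in A_2)\big).
\end{align*}
Applied to the sublevel sets of $T$, it shows that
$x\mapsto\Phi^{-1}(\Pr(T\leq x))$ is concave. Its inverse $\psi$ is
therefore convex and strictly increasing. Gaussian concentration gives
$\psi(z)\leq\psi(0)+z$ for $z\geq0$, so the right derivative satisfies
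$0<\psi'\leq1$. Define
\begin{align*}
\ell(x)=-\log\Pr(T\geq x),\qquad z_y=\bPhi^{-1}(e^{-y}),\qquad
\kappa(y)=-\log\psi'(z_y).
\end{align*}
Then $\ell(T)=-\log U$ is standard exponential, and $\kappa$ is
nonnegative and nonincreasing. The hazard rate of $T$ is
\begin{align}\label{hazard}
\ell'(x)=\lambda(z_y)\,e^{\kappa(y)},\qquad y=\ell(x).
\end{align}
We claim that
\begin{align}\label{kappa}
\kappa(y)\leq C\big(\Lambda+\log(L/y)\big),\qquad2\leq y\leq L.
\end{align}

In case (2), convexity shows that the interquartile range is at most
$2\psi'(z_2)$. Hence $\kappa(2)\leq\log(2\varrho)$, which gives
(\ref{kappa}).

In case (1), write $T$ as the maximum of at most $2n$ distinct standard
normal variables $Z_j$, with correlations $\rho_{jk}$. As in
Chernozhukov et al. (2015), the density of $T$ is $\phi(x)\pi(x)$, where
\begin{align*}
\pi(x)=\sum_j\Pr\big(Z_k-\rho_{jk}Z_j\leq(1-\rho_{jk})x\text{ for all }k\neq j\big)
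\end{align*}
is nondecreasing. Thus $\Pr(T\geq x)\geq\bPhi(x)\pi(x)$, and
$\ell'(x)\leq\lambda(x)$. If $\ell(x)=y\geq2$, the union bound gives
$x\leq\sqrt{2(y+\log n)}$, while $\lambda(z_y)\geq c\sqrt y$. By
(\ref{hazard}), $e^{\kappa(y)}\leq C\sqrt{1+(\log n)/y}$, and
(\ref{kappa}) follows.

\subsubsection{Construction of the score}
Define $x_0$ and $x_1$ by $\ell(x_0)=2$ and $\ell(x_1)=L$, and put
\begin{align*}
\ell_1(x)=\begin{cases}\ell(x),&x_0\leq x\leq x_1,\\
L+\frac12\lambda(z_L)(x-x_1),&x>x_1.\end{cases}
\end{align*}
This function is Lipschitz. By (\ref{hazard}), $\ell_1\leq(\ell+L)/2$ on
$(x_1,\infty)$.

Let $\mu$ be the measure on $(x_0,x_1]$ such that
$\mu((x,\infty))=\kappa(\ell(x))+\log2$ for $x_0\leq x<x_1$. Its total
mass $A$ satisfies $A\leq C(\Lambda+\log L)$. By (\ref{hazard}),
\begin{align}\label{mono}
x\mapsto\log\ell_1'(x)-\mu((x,\infty))\quad\text{is nondecreasing on }[x_0,\infty).
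\end{align}

Let $e^{\tilde\ell/32}$ be the greatest convex minorant of
$e^{\ell_1/32}$ on $[x_0,\infty)$. It is increasing, and
$\tilde\ell(x_0)=2$. Put $\tilde\ell=2$ to the left of $x_0$, which
preserves the convexity of $e^{\tilde\ell/32}$. The set where
$\tilde\ell<\ell_1$ is a union of disjoint open intervals, which we call
gaps. Each gap is bounded, because $e^{\ell_1/32}$ grows faster than
linearly.

On a gap $(a,b)$ the minorant is linear and meets $e^{\ell_1/32}$ at
both ends. Comparing slopes gives
$e^{\ell_1(b)/32}\ell_1'(b-)\leq e^{\ell_1(a)/32}\ell_1'(a+)$. By
(\ref{mono}), therefore,
\begin{align}\label{gap}
\ell_1(b)-\ell_1(a)\leq32\,\mu((a,b)).
\end{align}
Also $\tilde\ell'\leq\ell_1'(a+)$ on the gap, so $\tilde\ell$ is
Lipschitz.

On $(x_0,\infty)$ put $\eta=(-\tilde\ell''/\tilde\ell'^{\,2})_+$.
Convexity of the minorant gives $\eta\leq1/32$ almost everywhere. At
almost every point outside the gaps, $\tilde\ell$ and $\ell_1$ have the
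same first two derivatives. Indeed, almost every such point is a limit
of other points where the two functions agree, and both functions have
second-order expansions there. By (\ref{mono}),
\begin{align}\label{contact}
\eta\,d\ell_1\leq d\mu\quad\text{outside the gaps.}
\end{align}

Now define
\begin{align*}
h=\chi(\tilde\ell(T)),\qquad
\chi(y)=\max\big\{2,\;y-\tfrac12\log(yL)\big\},\quad y\geq2.
\end{align*}
We check that $h$ is a regular score with defect at most $C\Lambda$.

The function $\chi$ is convex, nondecreasing and Lipschitz, and
$\chi'\geq1/2$ where $\chi>2$. Hence $e^{\chi(y)/16}$ is a convex
nondecreasing function of $e^{y/32}$. It follows that $h$ is Lipschitz
and $e^{h/16}$ is convex.

Where $h>2$, the chain rule and the convexity of $T$ and $\chi$ give the
Hessian inequality of Definition \ref{regular}, with
$\varepsilon=2\eta(T)\leq1/16$. The chain rule applies almost everywhere
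because $T$ has a density. Where $h=2$ the function is at its minimum,
and we take $\varepsilon=0$.

Since $e^y/\sqrt y$ increases for $y\geq2$ and $\tilde\ell\leq\ell_1$,
\begin{align*}
Ee^h\leq e^2+\int_2^L\frac{dy}{\sqrt{yL}}+\int_L^\infty\frac{e^{(L-y)/2}}{L}\,dy\leq e^3.
\end{align*}

It remains to bound the defect. Put $w(x)=\sqrt{\min(\ell(x),L)/L}$.
Where $h>2$ we have $e^hh\leq e^{\ell_1(T)}\sqrt{\ell_1(T)/L}$. So
\begin{align*}
E(e^hh\varepsilon)\leq2\int_{x_0}^{x_1}w\eta\,d\ell_1+\int_L^\infty e^{(L-y)/2}\sqrt{y/L}\,dy.
\end{align*}
The last integral is at most $C$. By (\ref{gap}), the measure
$\eta\,d\ell_1$ gives each gap no more mass than $\mu$ does, and $w$
varies by at most $\sqrt{32A/L}$ on a gap. Together with
(\ref{contact}), this yields
\begin{align*}
\int_{x_0}^{x_1}w\eta\,d\ell_1\leq\int w\,d\mu+A\sqrt{32A/L}.
\end{align*}
The second term is at most $C\Lambda$, because $A\leq C(\Lambda+\log L)$
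and $1\leq\Lambda\leq L$. By (\ref{kappa}), the first term satisfies
\begin{align*}
\int w\,d\mu=\int_0^L\frac{\mu(\{\ell>y\})}{2\sqrt{yL}}\,dy
\leq C\int_0^L\frac{\Lambda+\log(L/y)}{\sqrt{yL}}\,dy\leq C\Lambda.
\end{align*}
So the defect is at most $C\Lambda$.

\subsubsection{Return to the exact p-values}
Carry out this construction for every family, and let
$p_i=e^{-h_i}/\sqrt{h_i}$ and $y_i=\min(-\log U_i,L)$. Call family $i$
exceptional if $y_i<4+2\log L$, or if $\min(T_i,x_1)$ lies in a gap,
where $x_1$ and the gaps are those of family $i$. The variable $y_i$ has
density $e^{-y}$ on $(0,L)$ and an atom of mass $e^{-L}$ at $L$. By
(\ref{gap}),
\begin{align}\label{exc}
E\big(e^{y_i}\mathbf{I}_{\{i\text{ exceptional}\}}\big)\leq5+2\log L+32A\leq C\sqrt{L\Lambda}.
\end{align}
If $i$ is not exceptional, then
$h_i\geq y_i-\frac12\log(y_iL)\geq y_i/2$, and so
$p_i\leq\sqrt{2L}\,e^{-y_i}$.

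Suppose that $\Sim(U)\leq\alpha$. Since $e^{-L}\leq\alpha/m$, for some
$j\geq1$ there are $j$ families with $e^{-y_i}\leq j\alpha/m$. If at least
half of them are exceptional, then the sum of $e^{y_i}$ over all
exceptional families is at least $m/(2\alpha)$. By (\ref{exc}) and
Markov's inequality, this has probability at most
$C\alpha\sqrt{L\Lambda}$. Otherwise $\Sim(p)\leq2\sqrt{2L}\,\alpha$, which
has probability at most $C\alpha\sqrt{L\Lambda}$ by Proposition
\ref{master}.\qed

\subsection{Appendix C}
\begin{center}\textit{Proof of part (3) of Theorem \ref{simes} and of Theorem \ref{lower}}\end{center}
In this appendix $L=\log m$ exceeds a large universal constant,
$N=\log n\geq L/2$, and $e^{-2\sqrt L}\leq\alpha\leq1/2$. All means are 0.
We imitate Example \ref{ex1}. Each family will consist of groups with
different hazard rates, so that different groups account for the tail
of the maximum at different scales.

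\subsubsection{Clusters}
For $b\geq1$ let $\nu=\lceil1/\bPhi(b)\rceil$. A cluster with parameter
$b$ consists of the variables $(\xi_0+\xi_j)/\sqrt2$, $j=1,\ldots,\nu$,
where the $\xi$'s are independent standard normal. Put
$\xi^*=\max_{1\leq j\leq\nu}\xi_j$, so that $W=\xi_0+\xi^*$ is $\sqrt2$
times the maximum of the cluster. We have $\Pr(\xi^*\geq b)\geq1/2$, and
$\Pr(\xi^*\geq b+y)\leq2e^{-by}$ for $y\geq0$.

Let $\theta>0$ satisfy $\lambda:=\lambda(\theta)\leq b/2$. For all real
$x$,
\begin{align*}
\bPhi(\theta)e^{-\lambda x-x^2/2}\leq\bPhi(\theta+x)\leq\bPhi(\theta)e^{-\lambda x}.
\end{align*}
Also $Ee^{\lambda(\xi^*-b)}\leq1+2\lambda/(b-\lambda)\leq3$. Conditioning on
$\xi^*$ now gives
\begin{align}
\Pr(W\geq b+\theta+x)&\leq3\bPhi(\theta)e^{-\lambda x},&&x\in\mathbb{R},\label{up}\\
\Pr(W\geq b+\theta-s/\lambda)&\geq\tfrac14\bPhi(\theta)e^{s},&&0\leq s\leq\lambda.\label{down}
\end{align}

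\subsubsection{One family}
Put
\begin{align*}
a=10^{-5}L,\qquad\Lambda=\log\frac{\sqrt{N/a}}{48},\qquad
w=\max\big(1,\sqrt{a/\Lambda}\big),\qquad k=\lfloor a/w\rfloor.
\end{align*}
Since $N\geq L/2$, we have $\Lambda\geq\max\{1,\frac12\log(e+N/L)\}$. Hence
$1\leq w\leq\sqrt a$, and
\begin{align}\label{scales}
kw\geq cL,\qquad k\geq c\min\{L,K(m,n)\}.
\end{align}
For $g=1,\ldots,k$ define
\begin{align*}
t_g=\frac{\alpha e^{-gw}}{132},\qquad
\lambda_g=\frac{\sqrt N}{16}e^{-g/w},\qquad
u_g=\frac{\sqrt N}{2}+\frac{w^2}{\lambda_g}.
\end{align*}
Let $\theta_g$ solve $\lambda(\theta_g)=\lambda_g$, and put
$b_g=u_g-\theta_g$. As $g/w\leq\Lambda$, we have $\lambda_g\geq3\sqrt a$, and
so $2\sqrt a\leq\theta_g\leq\lambda_g$. It follows that
\begin{align*}
2\lambda_g\leq b_g\leq\sqrt N/2,\qquad\bPhi(\theta_g)\leq e^{-2a}\leq t_g.
\end{align*}

Group $g$ consists of $d_g=\lceil t_g/\bPhi(\theta_g)\rceil$ independent
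clusters with parameter $b_g$. Thus $t_g\leq d_g\bPhi(\theta_g)\leq2t_g$.
A family consists of $k$ independent groups, one for each $g$. The
number of groups, the numbers $d_g$ and the sizes of the clusters are
each at most $e^{N/4}$. So a family has at most $n$ members.

Let $T$ be the one-sided maximum of a family, and let $0\leq s\leq w/10$.
We bound $\Pr(\sqrt2T\geq u_g-s/\lambda_g)$. By (\ref{up}), the
contribution of group $g-j$ is at most $6t_ge^{\tau_j}$, where
\begin{align*}
\tau_j&=jw-w^2(e^{j/w}-1)+se^{j/w}\\
&=s+\frac{sj}{w}-(w^2-s)\Big(e^{j/w}-1-\frac jw\Big)\leq s-\frac{|j|}{5}.
\end{align*}
The last step uses $e^x-1-x\geq\frac13\min(x^2,|x|)$ and $w\geq1$. Since
$\sum_{j\in\mathbb{Z}}e^{-|j|/5}<11$, the probability is less than
$66t_ge^s$. For the two-sided maximum it is at most twice as large.

Say that a cluster in group $g$ is $s$-large if its variable $W$ is at
least $u_g-s/\lambda_g$. We have shown, for both kinds of tests, that a
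family containing such a cluster satisfies
\begin{align}\label{small}
U_i<\alpha e^{s-gw}.
\end{align}

\subsubsection{The joint law}
For each $g$ put $R_g=\lceil me^{-gw}\rceil\leq2me^{-gw}$, and form
$\lfloor m/R_g\rfloor\geq e^{gw}/4$ disjoint blocks of $R_g$ families. The
families in a block share their group $g$. A family left over gets its
own group $g$, and distinct groups are independent. All correlations
are then $0$, $1/2$ or $1$.

Let $\mathcal{A}_s$ be the event that, for some $g$, the group shared by
some block contains an $s$-large cluster. By (\ref{down}) and
independence,
\begin{align}\label{As}
\Pr(\mathcal{A}_s)\geq1-\exp\Big(-\sum_{g=1}^k\frac{e^{gw}}{4}\cdot\frac{t_ge^s}{4}\Big)
=1-\exp(-ye^s),\qquad y=\frac{k\alpha}{2112}.
\end{align}
On $\mathcal{A}_s$, by (\ref{small}), for some $g$ there are $R_g$ families
with $U_i<e^sR_g\alpha/m$. In particular, $\mathcal{A}_0$ implies
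$\Sim(U)<\alpha$. With (\ref{scales}), this proves part (3) of Theorem
\ref{simes}.

We turn to Theorem \ref{lower}. Since $\Gamma\geq1$, we may assume that
$m$ is large and that $\Gamma\leq L$. Then $\alpha=q/\Gamma$ lies in the
range considered above. Select the set $S$ that maximizes the
proportion of its families having a rejection at level $|S|\alpha/m$.
Every rejection is false.

On $\mathcal{A}_0$ this proportion is 1. Control at level $q$ therefore
requires $1-e^{-y}\leq q$, and hence $y\leq2q\leq1$.

On $\mathcal{A}_s$, extend the block in question to a set of
$\lceil e^sR_g\rceil$ families. This is possible because
$e^sR_g\leq2me^{-0.9}\leq m$. Every family in the block then has a
rejection, so $\mathcal{C}_{\mathcal{S}}\geq e^{-s}/2$. Put
$s_1=\min\{w/10,\log(e/y)\}$. Using (\ref{As}), and $1-e^{-x}\geq x/3$ for
$0\leq x\leq e$, we obtain
\begin{align*}
q\geq E(\mathcal{C}_{\mathcal{S}})\geq\int_0^{s_1}\frac{e^{-s}}{2}\Pr(\mathcal{A}_s)\,ds
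\geq\frac{ys_1}{6}\geq\frac{ckq}{\Gamma}\min\{w,\log(e/q)\}.
\end{align*}
Thus $\Gamma\geq c\min\{kw,\,k\log(e/q)\}$, and (\ref{scales}) gives
(\ref{order}).\qed

\medskip
The correlation matrix $\Sigma$ in this construction is singular, but
this is not essential. Inequality (\ref{small}) is strict, so by
continuity the same conclusions hold, with a smaller $c$, for
$(1-\delta)\Sigma+\delta I$ when $\delta>0$ is small enough.

\section{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
\textsc{Benjamini, Y. and Bogomolov, M.} (2011) Adjusting for selection
bias in testing multiple families of hypotheses. arXiv:1106.3670.

\textsc{Benjamini, Y. and Hochberg, Y.} (1995) Controlling the false
discovery rate: a practical and powerful approach to multiple testing.
\textit{Journal of the Royal Statistical Society, Series B},
\textbf{57}, 289--300.

\textsc{Benjamini, Y. and Yekutieli, D.} (2001) The control of the false
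discovery rate in multiple testing under dependency. \textit{Annals of
Statistics}, \textbf{29}, 1165--1188.

\textsc{Benjamini, Y. and Yekutieli, D.} (2005) False discovery
rate-adjusted multiple confidence intervals for selected parameters.
\textit{Journal of the American Statistical Association}, \textbf{100},
71--93.

\textsc{Bogomolov, M.} (2023) Testing partial conjunction hypotheses
under dependency, with applications to meta-analysis.
\textit{Electronic Journal of Statistics}, \textbf{17}, 102--155.

\textsc{Chernozhukov, V., Chetverikov, D. and Kato, K.} (2015) Comparison
and anti-concentration bounds for maxima of Gaussian random vectors.
\textit{Probability Theory and Related Fields}, \textbf{162}, 47--70.

\textsc{Dobriban, E.} (2026) The Benjamini--Hochberg procedure can fail
to control the FDR for correlated two-sided Gaussian tests.
arXiv:2607.12208.

\textsc{Ehrhard, A.} (1983) Sym\'etrisation dans l'espace de Gauss.
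\textit{Mathematica Scandinavica}, \textbf{53}, 281--301.

\textsc{Eldan, R. and Lee, J.R.} (2018) Regularization under diffusion
and anticoncentration of the information content. \textit{Duke
Mathematical Journal}, \textbf{167}, 969--993.

\textsc{F\"ollmer, H.} (1985) An entropy approach to the time reversal of
diffusion processes. \textit{Lecture Notes in Control and Information
Sciences}, \textbf{69}, 156--163.

\textsc{Gozlan, N., Madiman, M., Roberto, C. and Samson, P.-M.} (2017)
Deviation inequalities for convex functions motivated by the Talagrand
conjecture. arXiv:1706.08688.

\textsc{Hommel, G.} (1983) Tests of the overall hypothesis for arbitrary
dependence structures. \textit{Biometrical Journal}, \textbf{25},
423--430.

\textsc{Lehec, J.} (2016) Regularization in $L_1$ for the
Ornstein--Uhlenbeck semigroup. \textit{Annales de la Facult\'e des
Sciences de Toulouse}, \textbf{25}, 191--204.

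\textsc{Lei, L.} (2026) How much can Gaussian dependence inflate the
Benjamini--Hochberg procedure's FDR? arXiv:2607.14812.

\textsc{Ramdas, A., Barber, R.F., Wainwright, M.J. and Jordan, M.I.}
(2019) A unified treatment of multiple testing with prior knowledge
using the p-filter. \textit{Annals of Statistics}, \textbf{47},
2790--2821.

\textsc{Romano, J.P. and Wolf, M.} (2005) Exact and approximate stepdown
methods for multiple hypothesis testing. \textit{Journal of the American
Statistical Association}, \textbf{100}, 94--108.

\textsc{Simes, R.J.} (1986) An improved Bonferroni procedure for multiple
tests of significance. \textit{Biometrika}, \textbf{73}, 751--754.

\textsc{Stein, J.L. et al.} (2010) Voxelwise genome-wide association
study (vGWAS). \textit{NeuroImage}, \textbf{53}, 1160--1174.

\textsc{Su, W.J.} (2018) The FDR-linking theorem. arXiv:1812.08965.

\textsc{Wang, R. and Ramdas, A.} (2022) False discovery rate control with
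e-values. \textit{Journal of the Royal Statistical Society, Series B},
\textbf{84}, 822--852.

\textsc{Wei, Z.} (2026) Uniform FDR consistency of the
Benjamini--Hochberg procedure under Gaussian dependence.
arXiv:2611.40273.

\textsc{Westfall, P.H. and Young, S.S.} (1993) \textit{Resampling-Based
Multiple Testing}. Wiley, New York.

\textsc{Zhang, X.} (2026) Exact Simes inequalities for two-sided Gaussian
tests. arXiv:2611.02513.
\endgroup
\end{document}
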